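\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sech}{\operatorname{sech}}

\title[The central maximum of Heisenberg BRW]
{Airy Delay and the Limit Law of the Central Maximum for Branching Random
Walks on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

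\begin{document}

\begin{abstract}
We determine the limit law of the largest central coordinate \(M_n^Z\) of
the nearest neighbor branching random walk on the discrete Heisenberg group.
For every offspring law with finite variance and mean \(1<\rho<4\), we prove
that, on survival,
\[
 M_n^Z=\Gamma_\rho n^2-\kappa_\rho n^{4/3}
 -\Bigl(\frac{\vt_0}{10}+\frac{5\vt_1}{6}\Bigr)n\log n+O_{\PP}(n).
\]
The four constants are positive and are given by quadratures, and
\(\kappa_\rho\) involves the first zero of the Airy function.  After
division by \(n\) and a bounded deterministic shift, the remainder converges
in law to a Gumbel variable, randomly shifted by the logarithm of a sum of two
derivative martingale limits.  We also solve the variational problem for
\(\Gamma_\rho\), left open by Hu, Li and Sun.  It has exactly two maximizers,
and their contact set is an initial interval together with the terminal time.
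\end{abstract}

\maketitle

\section{Introduction}

How far does the leading particle of a branching population on a
noncommutative group lag behind the limit shape, and what is the law of its
position?  Hu, Li and Sun \cite{HLS} found the limit shape of the branching
random walk on the discrete Heisenberg group.  They also found the leading
correction to the largest central coordinate \(M_n^Z\) when the offspring
mean satisfies \(\rho\ge4\), so that the shape is the whole reachable set.
In the unsaturated range \(1<\rho<4\), they proved
\[
 M_n^Z=\Gamma_\rho n^2+O(n^{3/2}\sqrt{\log n}),
\]
where \(\Gamma_\rho\) is the value of a constrained area problem.  They left
open its evaluation, the classification and uniqueness of its maximizers, and
their contact sets.  We solve that problem, find every divergent term of
\(M_n^Z/n\), and identify the limit law of what remains.

\subsection*{The Euclidean benchmark and the Heisenberg delay}

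On the line, the maximum of a branching random walk is
\(cn-\frac{3}{2\theta}\log n+O_\PP(1)\), where \(\theta\) is the critical
tilt \cite{ABR}.  For nonlattice steps the remainder converges to a randomly
shifted Gumbel law \cite{Aidekon}.  These theorems extend those of Bramson
\cite{Bramson} and Lalley and Sellke \cite{LS} for branching Brownian motion.

On the Heisenberg group one step can change the central coordinate by order
\(n\), so the comparable quantity is \(M_n^Z/n\).  Its delay turns out to be
of order \(n^{1/3}\), although the reproduction law is the same at every site
and every time.  The reason is that a lineage must turn in order to collect
area.  As it turns, the exchange rate between area and probability changes.

\subsection*{Main results (i): The optimal path}

Theorem~\ref{thm:path} shows that the area problem has exactly two
maximizers, \(\pm\omega^\star\).  Until a time \(\tau\in(0,1)\), the path
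\(\omega^\star\) spends action at exactly the rate \(\log\rho\).  It then
follows a Wulff arc, on which it first saves action and later spends the
savings.  The exchange rate is a Lagrange multiplier \(\vt(t)\), which
decreases from \(\vt_0\) to \(\vt_1\) on \([0,\tau]\) and is constant
afterwards.

\subsection*{Main results (ii): The law of the central maximum}

Theorem~\ref{thm:main} gives an explicit centering \(m_n\) and a bounded
sequence \(c_n\) such that
\[
 \PP\bigl(M_n^Z\le m_n+n(c_n+s)\bigr)\longrightarrow
 \EE\exp\bigl\{-\e^{-s/\vt_0}(D^++D^-)\bigr\}.
\]
Here \(D^\pm\) are the derivative martingale limits of the first horizontal
coordinate and its negative.  The centering thus depends on the whole curved
path, whereas the random shift depends only on a one dimensional abelian
quotient.  That quotient is a lattice walk, yet the limit law has no periodic
modulation.  We do not prove that \(c_n\) converges.

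\subsection*{Proof ideas}

The probability of producing a particle above \(m_n\) solves a discrete
Fisher--KPP recursion.  A Riccati equation along \(\omega^\star\) provides
curved barriers in the group.  The error caused by transverse motion then has
a definite sign, and monotonicity in the central coordinate removes it.  What
remains is one distance to the barrier, for which we write down explicit
subsolutions and supersolutions.

Before time \(\tau n\), the relevant distance has an Airy profile.  Its width
is of order \(n^{1/3}\) in the bulk but \(n^{2/5}\) near the root, because
\(\dot\vt(0)=0\).  This produces the coefficient
\(\frac32(\frac25-\frac13)=\frac1{10}\).  The coefficient
\(\frac13+\frac12=\frac56\) combines the width at time \(\tau n\) with a local
limit estimate on the Wulff arc.  For the limit law, we show that near
generation \(n^{0.99}\) the solution responds to translations by exponential
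factors.  At that time the vertical steps are small on the scale \(n\), which
removes the lattice effect.

\subsection*{Relation to earlier work}

Delays of order \(n^{1/3}\) are known when the reproduction law varies on the
macroscopic time scale.  For branching Brownian motion with decreasing
variance they were found by Fang and Zeitouni \cite{FZ}.  Nolen, Roquejoffre
and Ryzhik \cite{NRR} obtained the Airy constant by PDE methods.  Maillard and
Zeitouni \cite{MZ} obtained the logarithmic term and, as we do, convergence in
law after a bounded shift.  They assume that the derivative of the variance
never vanishes.  For non-Gaussian steps, Mallein \cite{Mallein} obtained the
expansion with error \(o(n^{1/3})\).  Our multiplier and the form of
\(\kappa_\rho\) are the analogues of his.  Berestycki, Geldbach and Pain
\cite{BGP} study a polynomial delay caused by a branching rate that depends on
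position.  In all these models the inhomogeneity is imposed.  Here it comes
from the group law, and the maximized functional is quadratic in the steps.

From \cite{HLS} we use the shape theorem and two ideas: the monotonicity of the
action density along a Wulff curve, and convexity in squared variables.
Comparison with solutions of a linear Dirichlet problem follows
\cite{HNRR,NRR}.  The last step uses the conditioning argument of \cite{LS}
and a tail estimate for fixed points of the smoothing transform that goes back
to Durrett and Liggett \cite{DL}.

\subsection*{Organization}

Section~\ref{sec:model} states the results, and Section~\ref{sec:var} solves
the variational problem.  Section~\ref{sec:loc} reduces the recursion to one
coordinate.  Section~\ref{sec:airy} proves the upper and lower bounds, and
Section~\ref{sec:law} proves convergence in law.

\section{Model and main results}\label{sec:model}

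\subsection{The model and the quoted results}

The group is \(\ZZ^3\) with product \((x,y,z)(a,b,c)=(x+a,y+b,z+c+xb)\).
Particles form a Galton--Watson tree whose offspring number \(N\) satisfies
\begin{equation}\label{eq:hyp}
 1<\rho:=\EE N<4,\qquad \EE N^2<\infty.
\end{equation}
Put \(B:=\log\rho\).  The root is at the identity.  A child of a particle at
\((x,y,z)\) is placed at \((x+\xi^{(1)},y+\xi^{(2)},z+x\xi^{(2)})\).  The steps
\(\xi\) are uniform on \(\{\pm e_1,\pm e_2\}\), and are independent of each
other and of the tree.  A particle \(v\) has generation \(|v|\) and position
\((X_v,Y_v,Z_v)\).  With \(\max\varnothing=-\infty\), set
\[
 M_n^Z:=\max_{|v|=n}Z_v,\qquad
 M_n^\pm:=\max\{Z_v:|v|=n,\ \pm X_v\ge0\}.
\]

Let \(\psi(\theta):=\log\frac12(\cosh\theta_1+\cosh\theta_2)\), let \(L\) be
its Legendre transform, and put
\[
 \Lambda(\theta):=\ip{\theta}{\nabla\psi(\theta)}-\psi(\theta)
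 =L(\nabla\psi(\theta)).
\]
The function \(\Lambda\) has positive radial derivative away from zero, and
it increases to \(\log4\) along each axis.  Define \(\theta_*>0\) by
\(\Lambda(\theta_*,0)=B\), and put \(\lambda_*:=B+\psi(\theta_*,0)\).  For an
absolutely continuous \(\omega:[0,1]\to\RR^2\) with \(\omega(0)=0\), write
\[
 J_t(\omega):=\int_0^tL(\dot\omega),\qquad
 A_t(\omega):=\int_0^t\omega_1\dot\omega_2.
\]
Call \(\omega\) \emph{admissible} if \(J_t(\omega)\le Bt\) for all \(t\), and
let \(\Gamma_\rho\) be the maximum of \(A_1\) over admissible paths.

We use the following three known results.

\smallskip\noindent
\textbf{(F1)} \cite[Theorem 2.2]{HLS}.  The lifts \((\omega,A_\cdot(\omega))\)
of admissible paths form a compact set in the uniform metric.  Almost surely on
survival, this set is the Hausdorff limit of the set of interpolated ancestral
paths of generation \(n\), with time and horizontal coordinates divided by
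\(n\) and the central coordinate divided by \(n^2\).

\smallskip\noindent
\textbf{(F2)} \cite{Biggins,BK,Chen}.  The branching random walks
\(W_v^\pm:=|v|\lambda_*\mp\theta_*X_v\) are in the boundary case.  Under
\eqref{eq:hyp}, almost surely as \(j\to\infty\),
\[
 \sum_{|v|=j}\e^{-W_v^\pm}\to0,\qquad
 \sum_{|v|=j}W_v^\pm\e^{-W_v^\pm}\to D^\pm<\infty,
\]
and \(D^\pm>0\) almost surely on survival.

\smallskip\noindent
\textbf{(F3)} (a consequence of the Berry--Esseen theorem).  Consider a sum of
\(m\) independent, uniformly bounded variables whose variances are bounded
below.  Every unit interval has probability \(O(m^{-1/2})\).  Every interval of
sufficiently large fixed length within \(O(\sqrt m)\) of the mean has
probability at least \(cm^{-1/2}\), for large \(m\).

\subsection{The optimal path}

\begin{theorem}[Solution of the area problem]\label{thm:path}
For \(1<\rho<4\), exactly two admissible paths \(\pm\omega^\star\) have area
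\(\Gamma_\rho\).  Write \(x^\star:=\omega_1^\star\) and
\(p(t):=\omega_2^\star(1)-\omega_2^\star(t)\).  With the appropriate choice of
sign, \(x^\star>0\) on \((0,1]\).  There are \(\tau\in(0,1)\) and continuous
functions \(\theta:[0,1]\to\RR^2\) and \(\vt:[0,1]\to(0,\infty)\), smooth on
\([0,\tau]\) and on \([\tau,1]\), with the following properties.
\begin{enumerate}
\item[(i)] One has \(\theta(0)=(\theta_*,0)\) and
\[
 \dot\omega^\star=\nabla\psi(\theta),\qquad
 \vt\theta=(p,x^\star),\qquad \vt\,(B+\psi(\theta))=2\Gamma_\rho.
\]
\item[(ii)] The slack \(\mathfrak s(t):=Bt-J_t(\omega^\star)\) vanishes on
\([0,\tau]\) and is comparable to \((t-\tau)^2(1-t)\) on \([\tau,1]\).  In
particular, the contact set is \([0,\tau]\cup\{1\}\).
\item[(iii)] Put \(q:=-\dot\vt/\vt\).  Then \(q(t)/t\) is smooth and positive
on \([0,\tau]\), and \(\vt\) is constant on \([\tau,1]\).
\end{enumerate}
These objects and \(\Gamma_\rho\) are given by
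\eqref{eq:balance}--\eqref{eq:Gamma}.
\end{theorem}

\subsection{The law of the central maximum}

Let \(-\mathsf a=-2.338\ldots\) be the largest zero of the Airy function.  Put
\(\vt_0:=\vt(0)\), \(\vt_1:=\vt(1)\) and
\(\sigma^2:=\ip{\nabla^2\psi(\theta)\theta}{\theta}\).  Define
\begin{equation}\label{eq:mn}
 \begin{aligned}
 \kappa_\rho&:=\frac{\mathsf a}{2^{1/3}}\int_0^\tau\vt\,(\sigma q)^{2/3}\dd t,\\
 m_n&:=\Gamma_\rho n^2-\kappa_\rho n^{4/3}
 -\Bigl(\frac{\vt_0}{10}+\frac{5\vt_1}{6}\Bigr)n\log n.
 \end{aligned}
\end{equation}

\begin{theorem}[Limit law of the central maximum]\label{thm:main}
Assume \eqref{eq:hyp}.  There is a bounded deterministic sequence \((c_n)\)
such that, for all \(s_+,s_-\in\RR\) and every event \(\mathcal B\) determined
by the branching random walk,
\begin{multline}\label{eq:main}
 \PP\bigl(\mathcal B,\ M_n^+\le m_n+n(c_n+s_+),\
 M_n^-\le m_n+n(c_n+s_-)\bigr)\\
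 \longrightarrow
 \EE\Bigl[\mathbf 1_{\mathcal B}
 \exp\bigl\{-\e^{-s_+/\vt_0}D^+-\e^{-s_-/\vt_0}D^-\bigr\}\Bigr].
\end{multline}
In particular, conditionally on survival,
\[
 \frac{M_n^Z-m_n}{n}-c_n\ \Longrightarrow\
 \vt_0\bigl(\mathsf G+\log(D^++D^-)\bigr),
\]
where \(\mathsf G\) is a standard Gumbel variable independent of
\((D^+,D^-)\).
\end{theorem}

By \eqref{eq:main} and (F1), the leading lineage asymptotically follows
\(\pm\omega^\star\) with conditional probabilities \(D^\pm/(D^++D^-)\).

Below, \(c\) and \(C\) are positive constants that do not depend on \(n\) and
may change from line to line.  All estimates are for large \(n\).

\section{Variational analysis of the optimal path}\label{sec:var}

This section constructs a candidate from two arcs and proves that it is the
only maximizer up to sign.  It then establishes the nondegeneracy needed for
the probabilistic estimates.

\subsection{Construction and uniqueness}

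Put \(\alpha=(\theta_1+\theta_2)/2\) and \(\beta=(\theta_1-\theta_2)/2\), so
that the first quadrant is \(\{|\beta|\le\alpha\}\).  Then
\[
 \psi=\log\cosh\alpha+\log\cosh\beta,\qquad
 \Lambda=\mathfrak e(\alpha)+\mathfrak e(\beta),\qquad
 \mathfrak e(r):=r\tanh r-\log\cosh r.
\]
The even function \(\mathfrak e\) increases from \(0\) to \(\log2\) on
\([0,\infty)\).  The even function
\(\mathfrak j(r):=\tanh r/\mathfrak e'(r)=\sinh(2r)/(2r)\) has positive
derivative for \(r>0\).  Implicit differentiation gives
\begin{equation}\label{eq:levels}
 \frac{\mathrm d\psi}{\mathrm d\beta}\Big|_{\Lambda}
 =\mathfrak e'(\beta)\{\mathfrak j(\beta)-\mathfrak j(\alpha)\},\qquad
 \frac{\mathrm d\Lambda}{\mathrm d\beta}\Big|_{\psi}
 =\tanh\beta\Bigl\{\frac1{\mathfrak j(\beta)}
 -\frac1{\mathfrak j(\alpha)}\Bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
\emph{The two arcs.}
Start at \(\alpha=\beta=\beta_*:=\theta_*/2\), and follow \(\{\Lambda=B\}\)
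with \(\beta\) decreasing.  This is possible for
\(\beta\in(\underline\beta,\beta_*]\), where \(\underline\beta\ge0\) is defined
by \(\mathfrak e(\underline\beta)=(B-\log2)_+\).  Stop at \(\beta=\beta_0\), and
let \(h\) be the value of \(\psi\) there.  Then follow \(\{\psi=h\}\) until
\(\beta=-\beta_1\), where \(2\log\cosh\beta_1=h\).  At that point
\(\theta_1=0\).  We choose \(\beta_0\in(\underline\beta,\beta_*)\) so that, on
the second arc,
\begin{equation}\label{eq:balance}
 \int_{-\beta_1}^{\beta_0}(\Lambda-B)\coth\alpha\dd\beta=0.
\end{equation}

Such a choice exists by continuity.  Indeed, by \eqref{eq:levels}, \(\Lambda\)
is strictly increasing in \(|\beta|\) on the second arc.  The integral is
therefore negative for \(\beta_0=\beta_*\).  If \(B<\log2\), it is positive for
\(\beta_0=0\).  If \(B\ge\log2\), then \(\beta_1\to\infty\) as
\(\beta_0\downarrow\underline\beta\).  Since \(\alpha\ge\beta_1\) on the second
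arc and \(2\log2>B\), the integral then tends to \(+\infty\).

\emph{The time parameter.}
For a constant \(\Gamma>0\), define along both arcs
\begin{equation}\label{eq:time}
 \vt:=\frac{2\Gamma}{B+\psi},\qquad
 \mathrm dt:=-2\coth\alpha\dd(\vt\beta).
\end{equation}
By \eqref{eq:levels}, \(\vt\beta\) has positive derivative in \(\beta\) on each
arc, so \(t\) is a regular parameter.  The total time is one if
\begin{equation}\label{eq:Gamma}
 \frac1{4\Gamma}
 =\int_{\beta=\beta_0}^{\beta_*}\coth\alpha\dd\Bigl(\frac{\beta}{B+\psi}\Bigr)
 +\frac1{B+h}\int_{-\beta_1}^{\beta_0}\coth\alpha\dd\beta,
\end{equation}
where the integrals are over the first and second arc, respectively.

Put \(P^\star:=\vt\alpha>0\) and \(Q^\star:=\vt\beta\).  Since
\(\vt(B+\psi)\) is constant,
\[
 \tanh\alpha\,\dot P^\star+\tanh\beta\,\dot Q^\star
 =\vt\dot\psi+(\Lambda+\psi)\dot\vt=(\Lambda-B)\dot\vt=0.
\]
Hence \(2\dot Q^\star=-\tanh\alpha\) and \(2\dot P^\star=\tanh\beta\).  Define
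\(\omega^\star\) by \(\dot\omega^\star=\nabla\psi(\theta)\).  These equations
and \(\theta_2(0)=\theta_1(1)=0\) give \(\vt\theta=(p,x^\star)\).

The first derivative in \eqref{eq:levels} is negative on \([\beta_0,\beta_*)\)
and has a simple zero at \(\beta_*\).  This proves (iii).  On the second arc,
\(\dot{\mathfrak s}=B-\Lambda\) has a simple zero at \(\tau\).  It is positive
for \(|\beta|<\beta_0\) and negative for \(-\beta_1\le\beta<-\beta_0\).  Since
\(\mathfrak s(1)=0\) by \eqref{eq:balance}, (ii) follows.  Moreover,
\[
 2A_1(\omega^\star)=\int_0^1\ip{\vt\theta}{\dot\omega^\star}
 =\int_0^1\vt(\Lambda+\psi)=2\Gamma.
\]

\emph{Calibration.}
Let \(\omega\) be admissible, and put
\(\mathcal L(\omega):=\int_0^1\vt L(\dot\omega)-A_1(\omega)\).  Since \(\vt\) is
positive and nonincreasing, integration by parts gives
\(\int\vt(B-L(\dot\omega))\ge0\).  Thus
\[
 A_1(\omega)\le B\int_0^1\vt-\mathcal L(\omega),
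\]
with equality for \(\pm\omega^\star\).  It remains to show that only these two
paths minimize \(\mathcal L\).  We use the squared variables of \cite{HLS}.

Define \(P,Q\) by \(P+Q=\omega_2(1)-\omega_2\) and \(P-Q=\omega_1\).  Let
\(I(r)=\sum_{k\ge1}r^{2k}/(2k(2k-1))\) be the Legendre transform of
\(\log\cosh\).  Then \(L(\dot\omega)=I(2\dot P)+I(2\dot Q)\).  Since
\(Q(0)=P(0)\) and \(Q(1)=-P(1)\),
\[
 A_1(\omega)=\int_0^1(Q\dot P-P\dot Q)=-2\int_0^1P\dot Q-P(0)^2-P(1)^2.
\]
With \(\Pi:=P^2\), Fenchel's inequality gives
\[
 \mathcal L(\omega)\ge\int_0^1f(t,\Pi,\dot\Pi)\dd t+\Pi(0)+\Pi(1),\qquad
 f:=\vt I\Bigl(\frac{\dot\Pi}{\sqrt\Pi}\Bigr)
 -\vt\log\cosh\frac{\sqrt\Pi}{\vt},
\]
where \(f(t,0,0):=0\).  Equality holds exactly when
\(-2\dot Q=\tanh(P/\vt)\) almost everywhere.

The first term of \(f\) is jointly convex, because it is an increasing convex
function of \(\dot\Pi^2/\Pi\).  The second is strictly convex in \(\Pi\),
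because \(\tanh r/r\) decreases.  Along \(\Pi^\star=(P^\star)^2\),
\[
 \partial_{\dot\Pi}f=\frac{Q^\star}{P^\star},\qquad
 \partial_\Pi f=-\frac{Q^\star\dot P^\star}{(P^\star)^2}
 +\frac{\dot Q^\star}{P^\star}
 =\frac{\mathrm d}{\mathrm dt}\frac{Q^\star}{P^\star}.
\]
Integrate the tangent inequality for \(f\) at \(\Pi^\star\).  Its linear part
equals \([(\Pi-\Pi^\star)Q^\star/P^\star]_0^1\), which cancels the change in
\(\Pi(0)+\Pi(1)\).  Hence \(\mathcal L(\omega)\ge\mathcal L(\omega^\star)\).
Equality forces \(P=\pm P^\star\), and then \(\dot Q=\pm\dot Q^\star\).  Thus
\(\omega=\pm\omega^\star\).  In particular \(\Gamma=\Gamma_\rho\), and the
solution \(\beta_0\) of \eqref{eq:balance} is unique.
\end{proof}

\subsection{The Riccati inequality}

\begin{lemma}\label{lem:riccati}
There are \(C^1\) functions \(0\le R^+<R^{++}\) on \([0,1]\), smooth on
\([0,\tau]\) and \([\tau,1]\), each of which satisfies
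\begin{equation}\label{eq:riccati}
 \dot R+\vt^{-1}\ip{\nabla^2\psi(\theta)(R,1)}{(R,1)}\le-c.
\end{equation}
\end{lemma}

\begin{proof}
First set the left side equal to zero, with \(R(1)=0\).  For
\(R=\tan\varphi\), the equation becomes
\[
 \dot\varphi=-\frac1{4\vt}\bigl\{\sech^2\alpha\,(\sin\varphi+\cos\varphi)^2
 +\sech^2\beta\,(\sin\varphi-\cos\varphi)^2\bigr\}.
\]
The angle \(\varphi^\star=\arctan(p/x^\star)\) decreases from \(\pi/2\) to
\(0\).  It solves the same equation with \(\sech^2r\) replaced by the larger
coefficient \(\tanh r/r\).  The comparison is strict because \(\alpha>0\).
Therefore \(0\le\varphi<\varphi^\star\le\pi/2\) on \([0,1)\), and \(R\) is finite
on \([0,1]\).

By continuous dependence, for small \(c>0\) the equation with right side \(-c\)
has solutions on \([0,1]\) with terminal values \(0\) and \(c\).  They are
decreasing and do not cross.
\end{proof}

\section{Localization and reduction to one coordinate}\label{sec:loc}

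This section confines the leading lineages to a tube around
\(\omega^\star\).  Inside the tube, it expresses one step of the recursion in
terms of the distance to a barrier.  The pair \((X,Z)\) evolves autonomously,
so we record positions as \((x,z)\in\ZZ\times\RR\).

\subsection{A tube for the leading lineages}

Let \(R\) be one of \(R^+\), \(R^{++}\) and \(R^-(t):=t-2\).  For a point
\((x,z)\) in generation \(k\), write \(t=k/n\), \(\mathsf x=x/n\) and
\(d=\mathsf x-x^\star(t)\).  Define
\begin{gather*}
 H(t,\mathsf x):=-A_t(\omega^\star)-\vt_1\mathfrak s(t)+p(t)d+\tfrac12R(t)d^2,\\
 U:=\frac zn+nH(t,\mathsf x),\qquad
 \varpi:=(\partial_{\mathsf x}H,\mathsf x)=\vt\theta+(R,1)d.
\end{gather*}
Superscripts on \(U\) indicate the choice of \(R\).  Thus \(U=0\) at the root,
\(U^+\ge U^-+nd^2/2\) everywhere, and \(U^+\ge z/n-\Gamma_\rho n\) in generation
\(n\).

The function \(H\) has locally Lipschitz first derivatives.  A step \(\xi\)
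therefore changes \(U\) by
\begin{equation}\label{eq:DU}
 \begin{aligned}
 \Delta U&=\partial_tH+\ip{\varpi}{\xi}+O(1/n),\\
 \partial_tH&=-\ip{\varpi}{\dot\omega^\star}-\vt(B-\Lambda(\theta))
 +\tfrac12\dot Rd^2.
 \end{aligned}
\end{equation}
By Taylor's formula, \(\partial_tH+\vt(B+\psi(\varpi/\vt))\) equals \(d^2/2\)
times the left side of \eqref{eq:riccati}, up to \(O(|d|^3)\).  Hence there is
\(0<d_0<x^\star(\tau)/2\) such that, for \(R\in\{R^+,R^{++}\}\) and
\(|d|\le d_0\),
\begin{equation}\label{eq:super}
 \partial_tH+\vt(B+\psi(\varpi/\vt))\le0,\qquad
 \rho\,\EE\e^{\Delta U/\vt}\le\e^{C/n}.
\end{equation}

Put \(n_\tau:=\lfloor\tau n\rfloor\).  Given a constant \(K\), define for
\(a>0\) the tube
\[
 \cT(a):=\bigl\{(k,x,z):\ |d|\le aKn^{-1/3},\ \text{and }
 U^+\ge-an^{0.79}\text{ if }k\le n_\tau\bigr\}.
\]

\begin{lemma}\label{lem:loc}
If \(K\) is large enough, the following holds with probability \(1-o(1)\).
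Every particle with \(|v|=n\), \(X_v\ge0\) and
\(Z_v\ge\Gamma_\rho n^2-(\kappa_\rho+1)n^{4/3}\) has its ancestral line in
\(\cT(1/4)\).
\end{lemma}

\begin{proof}
By (F1) and Theorem~\ref{thm:path}, almost surely for large \(n\), all such
lines satisfy \(|d|\le d_0\) throughout.

Fix \(k_0\le n\).  Along a line, let \(\Delta_j\) be the increment from
generation \(j\) to \(j+1\) of \(U^{++}\) if \(j<k_0\), and of \(U^+\) otherwise.
Put
\[
 S_k:=2\log n-\sum_{j<k}\Delta_j/\vt(j/n).
\]
Sum \(\e^{-Ck/n-S_k}\) over the lines that satisfy \(|d|\le d_0\) before
generation \(k\).  By \eqref{eq:super}, this sum is a supermartingale with
initial value \(n^{-2}\).  Outside an event of probability \(O(1/n)\), we
therefore have \(S_k\ge0\) for all these lines and all \(k,k_0\le n\).
Summation by parts gives
\begin{equation}\label{eq:abel}
 \sum_{j<k}\Delta_j=2\vt_0\log n-\vt(\tfrac kn)S_k
 -\sum_{j=1}^k\bigl\{\vt(\tfrac{j-1}n)-\vt(\tfrac jn)\bigr\}S_j.
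\end{equation}
Take \(k=n\) and a particle as in the statement.  The left side is at least
\(-(\kappa_\rho+1)n^{1/3}+cnd^2\), with \(d\) evaluated in generation \(k_0\).
Thus \(|d|\le Cn^{-1/3}\) in every generation.

Now take \(k_0=0\).  The last sum in \eqref{eq:abel} is at most \(Cn^{1/3}\).
By Theorem~\ref{thm:path}(iii), \(\sum_{j\le n_\tau}jS_j\le Cn^{7/3}\).  The
increments of \(S\) are bounded.  If \(S_k=\mathsf m\ge n^{1/2}\) for some
\(k\le n_\tau\), there are therefore at least \(c\mathsf m\) indices \(j\le k\)
with \(j\ge c\mathsf m\) and \(S_j\ge\mathsf m/2\).  Hence
\(\mathsf m\le Cn^{7/9}\).  By \eqref{eq:abel}, \(U^+\ge-Cn^{7/9}\) up to
generation \(n_\tau\).  This suffices because \(7/9<0.79\).
\end{proof}

Fix such a \(K\), with \(K^2\ge16(\kappa_\rho+2)\).  Let \(u_k(x,z)\) be the
probability that a particle at \((x,z)\) in generation \(k\) starts a line that
stays in \(\cT(1)\) and ends in generation \(n\) with \(Z>m_n\).  This function
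is nondecreasing in \(z\), and
\begin{equation}\label{eq:kpp}
 u_k=\mathbf 1_{\cT(1)}F(\mathsf Pu_{k+1}),\qquad
 \mathsf Pu(x,z):=\EE u(x+\xi^{(1)},z+x\xi^{(2)}),
\end{equation}
where \(F(r):=1-\EE(1-r)^N\).  Set \(F(r):=F(1)\) for \(r>1\).  Then \(F\) is
nondecreasing, concave and subadditive, and
\[
 \rho r-Cr^2\le F(r)\le\min\{1,\rho r\}.
\]

We record a consequence of Lemma~\ref{lem:loc}.  Fix integers \(|i|\le j\), and
start a particle at \((i,z)\) in generation \(j\), with \(z=O(n)\).  Then, with
probability \(1-o(1)\),
\begin{equation}\label{eq:loc2}
 \text{every line from it that ends with \(X\ge0\) and \(Z>m_n\) lies in
 \(\cT(1/3)\).}
\end{equation}
Indeed, the original process has a particle with \(X=i\) in generation \(j\)
with a fixed positive probability, and a shift of \(z\) by \(O(n)\) changes
\(U\) by \(O(1)\).

\subsection{The distance to a barrier}

Let \(R=R^\pm\) and \(t\le\tau\).  Decrease \(d_0\) if necessary.  The implicit
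function theorem gives a smooth function \(\Theta(t,d)>0\), for \(|d|\le d_0\),
such that
\[
 \Theta(t,0)=\vt(t),\qquad \Lambda(\widehat\theta)=B,
 \quad\text{where }\widehat\theta:=\varpi/\Theta.
\]
Let \(\widehat\EE\) denote expectation for the step law tilted by
\(\widehat\theta\), and put
\(\zeta:=B+\psi(\widehat\theta)-\ip{\widehat\theta}{\xi}\).  Then
\begin{equation}\label{eq:tilt}
 \rho\,\EE[\e^{-\zeta}\,\cdot\,]=\widehat\EE[\,\cdot\,],\qquad
 \widehat\EE\zeta=0,\qquad \widehat\EE\zeta^2=\sigma^2(t)+O(|d|).
\end{equation}

The residual \(\mathcal E:=\partial_tH+\Theta(B+\psi(\widehat\theta))\) has a
sign.  The number \(\Theta\) minimizes \(r\mapsto r(B+\psi(\varpi/r))\), so
\eqref{eq:super} gives \(\mathcal E\le0\) for \(R^+\).  Fenchel's inequality and
\(L(\dot\omega^\star)=B\) give \(\mathcal E\ge\dot Rd^2/2\) for both choices of
\(R\).  In particular \(\mathcal E\ge0\) for \(R^-\), and \(\mathcal E=O(d^2)\)
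for \(R^+\).

For a sequence \((b_k)\) with bounded increments, define in generation
\(k\le n_\tau\)
\[
 V:=(b_k-U)/\Theta.
\]
For fixed \(k\) and \(x\), this is a decreasing affine function of \(z\).  Let
\(V'\) and \(\Theta'\) be the values after one step, and put
\(\widehat V:=V'+\mathcal E/\Theta'\).  Then
\begin{equation}\label{eq:order}
 \widehat V\le V'\ \text{ for }R^+,\qquad \widehat V\ge V'\ \text{ for }R^-.
\end{equation}
Write \(\Theta/\Theta'=1+\lambda/n\), where \(\lambda=\lambda(\xi)\) is bounded.
By \eqref{eq:DU} and \(\widehat\EE\xi=\dot\omega^\star+O(|d|)\),
\begin{equation}\label{eq:Vhat}
 \widehat V=V+\zeta+\frac{\lambda V}{n}+\frac{b_{k+1}-b_k}{\Theta}+O(1/n),
 \qquad \widehat\EE\lambda=q(t)+O(|d|+1/n).
\end{equation}

\subsection{One step on the Airy scale}

Let \(K_*\ge1\) be a constant to be chosen, and put
\(k_*:=\lceil K_*n^{4/5}\rceil\) and \(t_k:=(k\vee k_*)/n\).  Extend \(q\) and
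\(\sigma\) smoothly from \([0,\tau]\) to a slightly larger interval.  Define a
length \(\ell_k\), a time step \(h_k\) and a dilation rate \(r_k\) by
\[
 \ell_k^3:=\frac{n\sigma^2(t_k)}{2q(t_k)},\qquad
 h_k:=\frac{\sigma^2(t_k)}{2\ell_k^2},\qquad
 \ell_{k+1}=\ell_k(1+h_kr_k).
\]
Also put
\[
 \nu_k:=\frac{q(k/n)}{q(t_k)}\in[0,1],\qquad
 \eta_k:=\frac{n^{-1/3}}{t_k},\qquad
 \bar r_k:=\frac{n^{4/3}}{(k\vee k_*)^{5/3}}\le K_*^{-5/3}.
\]
For \(k<k_*\), we have \(r_k=0\).  For \(k\ge k_*\), we have \(\nu_k=1\), and
Theorem~\ref{thm:path}(iii) gives
\begin{equation}\label{eq:scales}
 \ell_k^3\asymp\frac{n^2}{k},\qquad h_k\bar r_k\asymp\frac1k,\qquad
 |r_k|\le C\bar r_k,\qquad |r_{k+1}-r_k|\le Ch_k\bar r_k^2,
\end{equation}
with constants independent of \(K_*\).  Consequently, for fixed \(K_*\),
\begin{equation}\label{eq:sums}
 \sum_{k<k_*}h_k+\sum_{k\le n_\tau}h_k(\eta_k+\bar r_k^2)=O(1).
\end{equation}

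\begin{lemma}\label{lem:step}
Let \(k<n_\tau\), \(|d|\le2Kn^{-1/3}\) and \(0\le V\le Cn^{0.79}\), and put
\(y:=V/\ell_k\).  Suppose that \(b_{k+1}-b_k=\vt(k/n)h_kg_k\), with
\(|g_k|\le\mathsf a+1\).  For \(G\in C^3(\RR)\), define
\[
 \cM_kG:=\frac{\rho\,\e^V}{\ell_k}\,
 \EE\bigl[\e^{-\widehat V}\ell_{k+1}G(\widehat V/\ell_{k+1})\bigr].
\]
Then, with \(G\) and its derivatives evaluated at \(y\),
\begin{multline}\label{eq:step}
 \cM_kG=G+h_k\bigl\{G''-\nu_kyG+(r_k-g_k)G-r_kyG'\bigr\}\\
 +O\bigl(h_k(1+y)\min\{(1+y)\eta_k,n^{-0.01}\}\,\|G\|_{C^3[y-1,y+1]}\bigr).
\end{multline}
The implied constant does not depend on \(K_*\).
\end{lemma}

\begin{proof}
Omit the index \(k\) on \(h,\ell,r,g,\eta\), and put
\(\delta:=\eta+V/(nt_k)\).  This is at most a constant times the minimum in
\eqref{eq:step}.  We have \(h\asymp\ell^{-2}\) and \(\ell^3\asymp n/t_k\).  Each
of \(|d|/t_k\), \(1/\ell\) and \(\ell^2/n\) is therefore \(O(\delta)\), and
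\[
 1/n=O(h\delta),\qquad V^2/n^2=O(hy\delta),\qquad
 |hry|+y/n=O(\delta/\ell).
\]
By \eqref{eq:tilt},
\(\cM_kG=\widehat\EE[(1+\mathsf e_1)G(y+\mathsf e_2)]\), where \eqref{eq:Vhat}
gives
\begin{align*}
 \mathsf e_1&:=\e^{V+\zeta-\widehat V}(1+hr)-1
 =-\lambda V/n+h(r-g)+O(h(1+y)\delta),\\
 \mathsf e_2&:=\widehat V/\ell_{k+1}-y=\zeta/\ell-hry+O(h(1+y)\delta).
\end{align*}
It also gives \(\mathsf e_1=O(V/n+h)\) and
\(\mathsf e_2=(\zeta+O(\delta))/\ell\).  Thus \(\mathsf e_1\mathsf e_2\) and
\(\mathsf e_2^3\) are \(O(h(1+y)\delta)\).  Finally,
\[
 \widehat\EE\zeta=0,\qquad
 \tfrac12\widehat\EE\mathsf e_2^2=h+O(h\delta),\qquad
 \widehat\EE\lambda V/n=h\nu_ky+O(hy\delta).
\]
For \(k<k_*\), the middle estimate uses \(t_k\le\eta_k\).  Taylor's formula now
proves \eqref{eq:step}.
\end{proof}

\section{Airy barriers and matching bounds}\label{sec:airy}

We construct approximate solutions of \eqref{eq:step} whose errors have a
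prescribed sign.  We then estimate \(u\) in generation \(n_\tau\) and carry both
estimates back to the root.

\subsection{The profiles}

Put \(\phi(y):=\operatorname{Ai}(y-\mathsf a)/\operatorname{Ai}'(-\mathsf a)\)
and \(\cA G:=G''+(\mathsf a-y)G\).  Then \(\phi(0)=0\), \(\phi'(0)=1\), and
\(\phi>0\) on \((0,\infty)\).  The function \(\phi\) and its derivatives decay
faster than any exponential.  Moreover,
\begin{equation}\label{eq:lens}
 \cA\phi=0,\qquad \cA(y^2\phi/4)=\phi/2+y\phi'.
\end{equation}
Fix \(\gamma\ge1\), and put \(\chi(y):=\e^{\gamma y}-\e^{-2\gamma y}\) and
\(\Omega(y):=(1+y)\e^{\gamma y}\).  The quotient \(\cA\chi/\Omega\) is negative
at zero and tends to \(-1\) at infinity.  Hence there are \(c_0,C_0>0\) with
\begin{equation}\label{eq:lyap}
 \cA\chi\le-4c_0\Omega+C_0\phi\qquad\text{on }[0,\infty).
\end{equation}

Let \(n_0:=\lfloor n^{0.99}\rfloor\), and fix a terminal generation
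\(n'\in\{n_0,n_\tau\}\).  For \(k_*\le k\le n'\), put
\(s_k:=\sum_{j=k}^{n'-1}h_j\) and
\begin{gather*}
 \epsilon_k:=C_1(\eta_k+\bar r_k^2)+c_1\e^{-c_1s_k},\qquad
 \mu_k:=c_1^2(1-s_k)_+,\\
 G_k^\pm:=(1+r_ky^2/4)\phi\pm(\epsilon_k\chi+\mu_k),\qquad
 g_k^\pm:=-\mathsf a+\tfrac32r_k\pm C_0\epsilon_k.
\end{gather*}
The constants are chosen in this order: \(C_1\) large, \(c_1\) small, \(K_*\)
large.  In particular \(\epsilon_k\le2c_1\) and \(|g_k^\pm|\le\mathsf a+1\).

\begin{lemma}\label{lem:profile}
In the setting of Lemma~\ref{lem:step}, with \(g_k=g_k^\pm\) and
\(k_*\le k<n'\),
\begin{equation}\label{eq:profile}
 \pm(\cM_kG_{k+1}^\pm-G_k^\pm)\le-2c_0h_k\epsilon_k\Omega(y).
\end{equation}
For \(y\ge0\) and \(k_*\le k\le n'\), one also has
\begin{equation}\label{eq:size}
 \tfrac12(\phi+\epsilon_k\chi)+\mu_k\le G_k^+\le C\chi+\mu_k,\qquad
 G_k^-\le\tfrac12(3\phi-\epsilon_k\chi)-\mu_k.
\end{equation}
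\end{lemma}

\begin{proof}
The expression in braces in \eqref{eq:step} is
\[
 \cA G-r_k(G/2+yG')\mp C_0\epsilon_kG.
\]
For \(G=G_{k+1}^\pm\), its last term equals
\(\mp C_0\epsilon_k\phi+O((\bar r_k+c_1)\epsilon_k\Omega)\).  We estimate all
other terms separately on the two summands of \(G^\pm\).

On \((1+r_ky^2/4)\phi\), the terms of first order in \(r_k\) cancel by
\eqref{eq:lens}.  By \eqref{eq:scales} and the decay of \(\phi\), the remaining
terms, the change from \(k\) to \(k+1\), and the error in \eqref{eq:step} are
all \(O(h_k(\eta_k+\bar r_k^2))\).

On the second summand, use the bound \(n^{-0.01}\) in \eqref{eq:step}, together
with
\[
 |\epsilon_{k+1}-\epsilon_k|\le C(\bar r_k+c_1)h_k\epsilon_k,\qquad
 \mu_k+|\mu_{k+1}-\mu_k|/h_k\le Cc_1\epsilon_k.
\]
The left side of \eqref{eq:profile}, divided by \(h_k\), is therefore at most
\[
 \epsilon_k(\cA\chi-C_0\phi)
 +C\bigl(C_1^{-1}+c_1+\bar r_k+n^{-0.01}\bigr)\epsilon_k\Omega.
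\]
Here \(C\) does not depend on \(C_1,c_1,K_*\), so \eqref{eq:lyap} gives
\eqref{eq:profile}.  Finally, \eqref{eq:size} follows from
\[
 |r_k|y^2\phi/4\le\phi/2+r_k^2y^4\phi\le(\phi+\epsilon_k\chi)/2.\qedhere
\]
\end{proof}

We can now compute the barrier.  Define
\begin{equation}\label{eq:bbar}
 \bar\ell_k:=\frac{n^{2/3}}{(k+n^{4/5})^{1/3}},\qquad
 \bar b_k:=-\frac{\mathsf a\,n^{1/3}}{2^{1/3}}\int_0^{k/n}\vt(\sigma q)^{2/3}\dd t
 +\frac32\vt_0\log\frac{\bar\ell_k}{\bar\ell_0}.
\end{equation}
Then \(\bar\ell_k\asymp\ell_k\).  Suppose that \(b_0=0\), that \(g_k=g_k^\pm\)
for \(k\ge k_*\), and that \(g_k\) is bounded for \(k<k_*\).  We claim that
\(b_k=\bar b_k+O(1)\) for \(k\le n'\).

Indeed, by \eqref{eq:sums}, the initial generations and the terms
\(h_k\epsilon_k\) contribute \(O(1)\).  The terms \(-\mathsf a\vt h_k\) form a
Riemann sum for the first term of \(\bar b_k\), whose part over \([0,k_*/n]\)
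is \(O(1)\).  The terms \(\frac32\vt h_kr_k\) give the logarithm, because
\(h_kr_k=\log(\ell_{k+1}/\ell_k)+O(k^{-2})=O(1/k)\) and
\(\vt(t)=\vt_0+O(t^2)\).

Write \(\bar V:=(\bar b_k-U)/\Theta\), so that \(V=\bar V+O(1)\) for all these
barriers.  Put \(\bar m:=m_n/n-\Gamma_\rho n\).  Since \(\bar\ell_0=n^{2/5}\) and
\(\bar\ell_{n_\tau}\asymp n^{1/3}\), the definition \eqref{eq:mn} gives
\begin{equation}\label{eq:match}
 \bar b_{n_\tau}=\bar m+\tfrac56\vt_1\log n+O(1).
\end{equation}

\subsection{The upper bound}

In this subsection \(R=R^+\).  The next proposition will be used once with each
value of \(n'\).

\begin{proposition}[Propagation of upper bounds]\label{prop:upper}
Let \(w_k:\ZZ\times\RR\to[0,1]\), \(0\le k\le n'\), be nondecreasing in \(z\),
vanish outside \(\cT(2)\), and satisfy \(w_k\le\rho\mathsf Pw_{k+1}\).  Suppose
that, for constants \(C'\) and \(\gamma_0\),
\[
 w_{n'}\le C'\bar\ell_{n'}\exp\{-\bar V+\gamma_0\bar V/\bar\ell_{n'}\}
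 \qquad\text{when }\bar V\ge0.
\]
Then there are constants \(C,\gamma_1\), depending only on \(C',\gamma_0\) and the
model, such that
\begin{equation}\label{eq:upper}
 w_k\le C(1+\bar V)\exp\{-\bar V+\gamma_1\bar V/\bar\ell_k\}
 \qquad\text{when }\bar V\ge0,\ k\le n'/2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Backward induction.}
Take \(G_k=G_k^+\) and \(g_k=g_k^+\) for \(k\ge k_*\), and \(g_k=0\) for
\(k<k_*\).  We prove that
\begin{equation}\label{eq:ind}
 w_k\le C_2\e^{-V}\ell_kG_k(V/\ell_k)\qquad\text{when }V\ge1.
\end{equation}
The ratio \(\ell_{n'}/\bar\ell_{n'}\) is bounded independently of \(K_*\).
Choose \(\gamma\) larger than \(\gamma_0\) times this bound.  By
\eqref{eq:size}, \(G_{n'}\ge c\e^{\gamma y}\), so \eqref{eq:ind} holds for
\(k=n'\) if \(C_2\) is large.

Outside \(\cT(2)\) there is nothing to prove.  Inside it \(V\le Cn^{0.79}\), so
\eqref{eq:Vhat} gives \(|\widehat V-V|\le C_*\) whenever \(V\ge0\), for a
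constant \(C_*\).  If \(1\le V\le1+C_*\), the right side of \eqref{eq:ind} is at
least one for large \(C_2\).  If \(V>1+C_*\), then \(V'\ge\widehat V\ge1\) by
\eqref{eq:order}.  Monotonicity in \(z\) lets us replace \(V'\) by
\(\widehat V\) in \(w_{k+1}\).  The induction hypothesis then gives
\[
 w_k\le C_2\e^{-V}\ell_k\cM_kG_{k+1},
\]
and Lemma~\ref{lem:profile} proves \eqref{eq:ind} down to \(k=k_*\).

\emph{The initial generations.}
For \(k\le k_*\), put \(s:=(k_*-k)h_0\).  By \eqref{eq:sums}, there is a
constant \(\gamma_2\) with \(\gamma+s\le\gamma_2\) for all these \(k\).  We now
use the profiles
\[
 G_k:=\exp\{(\gamma_2^2+1)s+(\gamma+s)y\}\,(1-\e^{-3\gamma_2y}).
\]
The new \(G_{k_*}\) dominates \(\chi\), so \eqref{eq:ind} remains true at
\(k_*\) after enlarging \(C_2\).  Let \(G=G_{k+1}\), and let \(\mathsf E\) be its
exponential factor.  Then
\[
 G_k\ge\{1+h_0(\gamma_2^2+1+y)\}G,\qquad
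 G''\le\gamma_2^2G-\mathsf E\,\e^{-3\gamma_2y}.
\]
Since \(\nu_k\ge0\), Lemma~\ref{lem:step} gives
\(\cM_kG_{k+1}-G_k\le-(c-o(1))h_0(1+y)\mathsf E\le0\).  The induction therefore
continues to \(k=0\).

For \(k\le n'/2\) the term \(\mu_k\) is absent, and all the profiles are at most
\(Cy\e^{\gamma_2y}\).  This proves \eqref{eq:upper}.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:u-upper}
The bound \eqref{eq:upper} holds for \(w=u\) and \(n'=n_\tau\).
\end{proposition}

\begin{proof}
Start a single walk at a point of \(\cT(1)\) in generation \(n_\tau\), and let
\(U\) denote its initial value.  Let \(\mathcal K\) be the event that
\(|d|\le d_0\) up to generation \(n\), and let \(\mathsf n\) be the number of
vertical steps.  Put
\[
 \mathsf W:=\rho^{n-n_\tau}\e^{(Z_n-m_n)/(n\vt_1)}\mathbf 1_{\mathcal K}.
\]
Iterating \eqref{eq:super} gives \(\EE\mathsf W\le C\e^{(U-\bar m)/\vt_1}\).
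Since \(\Delta U\) is bounded, vertical steps carry at least a fixed fraction of
the expectation in \eqref{eq:super}.  Hence
\[
 \EE[\mathsf W\e^{-\mathsf n}]\le C\e^{-cn}\e^{(U-\bar m)/\vt_1}.
\]
The event \(\{\mathsf n\le cn/2\}\) thus contributes at most
\(C\e^{-cn/2}\e^{(U-\bar m)/\vt_1}\) to \(\EE\mathsf W\).

On the complementary event, condition on the path of \(X\).  This determines
\(\mathcal K\) and the times of the vertical steps.  Under the weight
\(\mathsf W\), the signs of those steps are independent with variances bounded
below.  Their coefficients \(X_k/n\) in \(Z_n/n\) lie in \([c,C]\).  By (F3),
every unit interval for \(Z_n/n\) has weighted probability \(O(n^{-1/2})\).
Summing over the unit intervals above \(m_n/n\) gives
\[
 u_{n_\tau}\le\rho^{n-n_\tau}\PP(\mathcal K,\ Z_n>m_n)
 \le Cn^{-1/2}\e^{(U-\bar m)/\vt_1}.
\]
By \eqref{eq:match}, this is at most \(Cn^{1/3}\e^{-\bar V\Theta/\vt_1}\).  Since
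\(\Theta/\vt_1=1+O(n^{-1/3})\), Proposition~\ref{prop:upper} applies.
\end{proof}

\subsection{The lower bound}

In this subsection \(R=R^-\).  We first treat the Wulff arc.

\begin{lemma}\label{lem:free}
Fix \(0<y_0<y_1\).  In generation \(n_\tau\), if \(|d|\le Kn^{-1/3}/2\) and
\(y_0\le\bar Vn^{-1/3}\le y_1\), then \(u_{n_\tau}\ge cn^{1/3}\e^{-\bar V}\).
\end{lemma}

\begin{proof}
\emph{Change of measure.}
Under \(\QQ\), let the steps \(\xi_k\) from generation \(k\) to \(k+1\), for
\(n_\tau\le k<n\), be independent with tilts \(\theta(k/n)\).  Put
\(\tilde\xi_k:=\xi_k-\dot\omega^\star(k/n)\) and
\[
 \tilde S_k:=\sum_{n_\tau\le j<k}\tilde\xi_j,\qquad
 \Xi_k:=\sum_{n_\tau\le j<k}\ip{\theta(j/n)}{\tilde\xi_j},\qquad
 \mathsf Q:=\sum_{n_\tau\le k<n}\tilde S_k^{(1)}\tilde\xi_k^{(2)}.
\]
For the steps from generation \(k\) onwards,
\begin{equation}\label{eq:density}
 \rho^{n-k}\frac{\mathrm d\PP}{\mathrm d\QQ}
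 =\exp\{-n\mathfrak s(k/n)-(\Xi_n-\Xi_k)+O(1)\}.
\end{equation}
Let \(d\) and \(U\) denote the initial values.  Insert
\(X_k=nx^\star(k/n)+nd+\tilde S_k^{(1)}+O(1)\) in \(\sum_kX_k\xi_k^{(2)}\), and sum
by parts.  Since \(\vt\theta=(p,x^\star)\) and \(R^-\le-1\),
\begin{align}
 \frac{Z_n}{n}-\Gamma_\rho n
 &=U-\frac n2R^-d^2+\vt_1\Xi_n+d\tilde S_n^{(2)}+\frac{\mathsf Q}{n}+O(1)\notag\\
 &\ge U+\vt_1\Xi_n-\frac{|\tilde S_n|^2+|\mathsf Q|}{n}-C.\label{eq:lin}
\end{align}

\emph{Good paths.}
For a level \(\Xi^*\asymp n^{1/3}\), call a path \emph{good} if
\begin{enumerate}
\item[(a)] \(\Xi^*\le\Xi_n\le\Xi^*+C\);
\item[(b)] \(\max_k|\tilde S_k|^2+|\mathsf Q|\le Cn\);
\item[(c)] \(\Xi^*-\Xi_k+n\mathfrak s(k/n)\ge c\min\{n^{1/3},n-k\}-C\) for all
\(k\).
\end{enumerate}
We claim that \(\QQ(\text{good})\ge cn^{-1/2}\) for suitable constants.

Let \(C_3\) be large and \(k_1:=n_\tau+\lceil C_3n^{2/3}\rceil\).  By the
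invariance principle, with probability at least \(c(C_3)>0\) we have
\(\Xi_k\le\Xi^*/2\) for all \(k\le k_1\).  With probability \(1-o(1)\), the
partial sums \(\tilde S\) and \(\Xi\) up to \(k_1\) are at most \(\sqrt n\) in
absolute value, and the corresponding part of \(\mathsf Q\) is at most \(n\) in
absolute value.  Condition on an initial segment with all these properties.

Split \([k_1,n]\) into two halves.  By (F3), condition (a) has probability at
least \(cn^{-1/2}\).  Given also the steps in either half, it has probability at
most \(Cn^{-1/2}\).  These two constants do not depend on \(C_3\).  Consider the
following events, each of which depends on only one half:
\begin{itemize}
\item within one half, with the sums restarted at its beginning,
\(\max|\tilde S|^2+|\mathsf Q|>C_3n\);
\item \(\Xi_k-\Xi_{k_1}>n\mathfrak s(k/n)\) for some \(k\) in the first half;
\item \(\Xi_n-\Xi_k<-n\mathfrak s(k/n)/2-C_3\) for some \(k\) in the second half.
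\end{itemize}
Their probabilities tend to zero as \(C_3\to\infty\), uniformly for large \(n\).
For the first, use Kolmogorov's and Chebyshev's inequalities.  For the second,
\(n\mathfrak s(k/n)\ge c(k-n_\tau)^2/n\), and Kolmogorov's inequality on dyadic
ranges gives \(O(C_3^{-3})\).  For the third, \(n\mathfrak s(k/n)\ge c(n-k)\), and
Hoeffding's inequality applies.

For large \(C_3\), these events therefore remove at most half of the probability
of (a).  What remains satisfies (c).  It also satisfies (b), because the cross
terms in \(\mathsf Q\) are products of increments over different blocks.  This
proves the claim.

\emph{Two moments.}
Take \(\Xi^*=(\bar m-U)/\vt_1+C'\).  By \eqref{eq:match},
\(\Xi^*=\bar V-\frac56\log n+O(1)\).  If \(C'\) is large, \eqref{eq:lin} shows
that good paths end above \(m_n\).  They stay in \(\cT(1)\) by (b).  By
\eqref{eq:density}, the number \(\mathcal N\) of good lines satisfies
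\[
 \EE\mathcal N\ge cn^{-1/2}\e^{-\Xi^*}\ge cn^{1/3}\e^{-\bar V}.
\]
Again by \eqref{eq:density}, a child branching off a good line in generation
\(k\) has at most \(C\exp\{-(\Xi^*-\Xi_k+n\mathfrak s(k/n))\}\) good descendants
on average.  By (c), these bounds have a bounded sum over \(k\).  Decomposing
pairs at their last common ancestor and using \(\EE N^2<\infty\), we get
\(\EE\mathcal N^2\le C\EE\mathcal N\).  Hence
\(\PP(\mathcal N\ge1)\ge c\EE\mathcal N\).
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
There is a fixed \(s\in\RR\) such that \(u_0(0,-ns)\ge c\).
\end{proposition}

\begin{proof}
\emph{A nonlinear subsolution.}
Take \(\gamma=1\) and \(n'=n_\tau\).  For \(k\ge k_*\), use \(G_k=G_k^-\) and
\(g_k=g_k^-\).  For \(k<k_*\), put
\[
 \epsilon_k:=c_1,\qquad G_k:=\phi-c_1\chi,\qquad g_k:=-\mathsf a-C_0c_1.
\]
For large \(K_*\), we have \(G_{k_*}^-\ge\phi-c_1\chi\) on \([0,\infty)\).  We use
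this smaller profile in place of \(G_{k_*}\) in the step from \(k_*\) to
\(k_*-1\).  The proof of \eqref{eq:profile} then applies also for \(k<k_*\) at
points where \(G_k\ge0\), because the additional term \((1-\nu_k)yG_k\) is
nonnegative.

Let \(C_*\) bound \(|\widehat V-V|\) as before, and define
\[
 f_k(V):=c_2\e^{-V}\bigl\{\ell_kG_k(V/\ell_k)+\e^{-V/2}-\e^{C_*}\bigr\},\qquad
 f_k^+:=\max\{f_k,0\}\mathbf 1_{\{V\ge0\}}.
\]
Since \(f_k\le0\) on \([-C_*,0]\), we have \(f_k^+\ge f_k\) on
\([-C_*,\infty)\).  Also \(f_k^+\le Cc_2(1+V)\e^{-V}\le1\) for \(V\ge0\) and small
\(c_2\).  If \(f_k^+(V)>0\), then \(G_k>0\), and \eqref{eq:size} forces
\(V\le\ell_k\log n\).

Consider such a point with \(|d|\le Kn^{-1/3}\).  Lemma~\ref{lem:step} with
\(G=1\), and then \eqref{eq:tilt}, give
\[
 \rho\,\EE\e^{V-\widehat V}=1+O(h_k(1+y)),\qquad
 \rho\,\EE\e^{3(V-\widehat V)/2}=\widehat\EE\e^{-\zeta/2}+o(1)\ge1+c.
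\]
We have \(\ell_k\epsilon_k\ge cC_1\), and \(C_*\) does not depend on \(C_1\).
For large \(C_1\), the margin in \eqref{eq:profile} therefore absorbs the error
from the constant term.  Hence
\(\rho\,\EE f_{k+1}^+(\widehat V)\ge f_k(V)+cc_2\e^{-3V/2}\).  The quadratic loss
in \(F\) is at most \(Cc_2^2(1+V)^2\e^{-2V}\).  For small \(c_2\), we conclude
that
\begin{equation}\label{eq:sub}
 F\bigl(\EE f_{k+1}^+(\widehat V)\bigr)\ge f_k^+(V).
\end{equation}

\emph{The sides of the tube.}
Put
\[
 \Upsilon_k:=\min\Bigl\{1,\
 \exp\frac{U^+-K^2n^{1/3}/16-Ck/n}{\vt(k/n)}\Bigr\}.
\]
The function \(\min\{1,\e^{r/\vt}\}\) is nondecreasing in \(\vt\), and \(\vt\) is
nonincreasing in time.  For large \(C\), \eqref{eq:super} thus gives
\(\Upsilon_k\ge F(\mathsf P\Upsilon_{k+1})\) when \(|d|\le d_0\).  We prove by
backward induction that
\begin{equation}\label{eq:lowind}
 u_k+\Upsilon_k\ge f_k^+(V)\qquad\text{when }|d|\le Kn^{-1/3}.
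\end{equation}
We may assume that \(f_k^+(V)>0\).

If \(|d|>Kn^{-1/3}/2\), then
\[
 U^+\ge b_k-\Theta V+K^2n^{1/3}/8.
\]
Here \(b_k\ge-(\kappa_\rho+1)n^{1/3}\) and \(|\Theta-\vt|V=o(n^{1/3})\).  The
choice of \(K\) gives \(\Upsilon_k\ge\min\{1,\e^{-V+cn^{1/3}}\}\ge f_k^+(V)\).

Suppose that \(|d|\le Kn^{-1/3}/2\).  The point then belongs to \(\cT(1)\).  If
\(k=n_\tau\), \eqref{eq:size} gives \(\phi(V/\ell_k)\ge2c_1^2/3\).  So
\(V/\ell_k\) lies in a fixed compact subset of \((0,\infty)\), and
Lemma~\ref{lem:free} proves \eqref{eq:lowind} for small \(c_2\).  If
\(k<n_\tau\), then
\[
 u_k+\Upsilon_k\ge F\bigl(\mathsf P(u_{k+1}+\Upsilon_{k+1})\bigr)
 \ge F\bigl(\EE f_{k+1}^+(\widehat V)\bigr)\ge f_k^+(V).
\]
The first inequality is subadditivity.  The second uses \(\widehat V\ge V'\),
monotonicity of \(u+\Upsilon\) in \(z\), and the induction hypothesis.  The third
is \eqref{eq:sub}.

At \((k,x,z)=(0,0,-ns)\), we have \(V=s/\vt_0\) and \(\Upsilon_0=o(1)\).  Moreover,
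\(\ell_0G_0(V/\ell_0)\to(1-3c_1)V\).  Thus \(f_0^+(V)\ge c\) for a large fixed
\(s\).
\end{proof}

\section{Convergence in law}\label{sec:law}

We now show that every subsequential limit of \(u\) near the root is given by a
Laplace transform that solves the critical traveling wave equation.  Throughout
this section \(R=R^+\).  Fix integers \(|i|\le j\) and \(s\in\RR\), and put
\[
 V_0:=j\lambda_*-\theta_*i+s/\vt_0.
\]

\subsection{Translations in an intermediate generation}

Let \(\gamma_1\) be the constant from Proposition~\ref{prop:u-upper}.  On
\(\cT(1)\) in generation \(n_0\), define
\[
 \Psi(x,z):=\min\bigl\{1,\ n^{-0.02}\bar\ell_{n_0}
 \exp\{-\bar V+(\gamma_1+1)\bar V/\bar\ell_{n_0}\}\bigr\},
\]
and put \(\Psi=0\) elsewhere.  This function is nondecreasing in \(z\).

\begin{lemma}\label{lem:flat}
Uniformly for \((n_0,x,z)\in\cT(1/2)\) and \(|z'-z+ns|\le|i|n_0\),
\[
 u_{n_0+j}(x+i,z')=(\e^{-V_0}+o(1))\,u_{n_0}(x,z)+O(\Psi(x,z)),
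\]
and \(u_{n_0}(x,z)\le C\Psi(x,z)+o(1)\).
\end{lemma}

\begin{proof}
Let \(\bar V,\Theta,\widehat\theta\) refer to \((n_0,x,z)\).  If
\(\bar V\le n^{0.2}\), both values of \(u\) are at most
\(C\min\{1,n^{0.2}\e^{-\bar V}\}\le C\Psi\) by Proposition~\ref{prop:u-upper}.
Assume from now on that \(\bar V>n^{0.2}\), and put
\(T:=\lfloor n^{0.1}\rfloor\).

\emph{Linearization.}
Every point reachable from either starting point by generation \(n_0+T\) lies
in \(\cT(1)\) and has distance coordinate at least \(n^{0.2}/2\).  At all these
points \(u\le\exp(-n^{0.2}/4)\).  Iterating \eqref{eq:kpp} gives
\begin{equation}\label{eq:linear}
 u_{n_0+j}(x+i,z')=(1+o(1))(\rho\mathsf P)^{T-j}u_{n_0+T}(x+i,z').
\end{equation}
Put \(\widehat\lambda:=B+\psi(\widehat\theta)\).  For
\(\mathbf k=(k_1,k_2)\in\ZZ^2\) with \(|\mathbf k|\le2T\), define
\[
 \mathsf b(\mathbf k):=\e^{T\widehat\lambda-\ip{\widehat\theta}{\mathbf k}}
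 u_{n_0+T}(x+k_1,z+k_2x).
\]
By Taylor's formula, the distance coordinate at the point on the right is
\(\bar V+T\widehat\lambda-\ip{\widehat\theta}{\mathbf k}+o(1)\).  The errors are
of orders \(T^2/n\), \(Td^2\), \(T\bar V/n\) and \(T\bar\ell_{n_0}^{-2}\).
Proposition~\ref{prop:u-upper} therefore gives
\(0\le\mathsf b\le Cn^{0.02}\Psi(x,z)\).

\emph{Comparison with an abelian walk.}
Note that \(x\asymp n_0\).  Choose integers \(i^\pm=-ns/x+O(1)\) such that
\[
 z+(i^-+1)x\le z'\le z+(i^+-1)x,\qquad i+i^\pm\equiv j\pmod2,
\]
and put \(\mathbf i^\pm:=(i,i^\pm)\).  Let \(\mathbf S\) be the horizontal walk.
After \(T-j\) steps from \((x+i,z')\), the central coordinate is
\(z'+x\mathbf S_{T-j}^{(2)}+O(T^2)\), and \(T^2=o(x)\).  By monotonicity in \(z\),
the linear expression in \eqref{eq:linear} lies between the two numbers
\[
 \e^{\ip{\widehat\theta}{\mathbf i^\pm}-j\widehat\lambda}\,
 \widehat\EE\,\mathsf b(\mathbf i^\pm+\mathbf S_{T-j}),
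\]
where all steps have the tilt \(\widehat\theta\).  We have
\(\widehat\theta\to(\theta_*,0)\), \(\widehat\theta_2=x/(n\Theta)\) and
\(\Theta\to\vt_0\).  Both prefactors therefore tend to \(\e^{-V_0}\).

Under the tilt, \(\mathbf S^{(1)}\pm\mathbf S^{(2)}\) are independent simple
walks whose step probabilities are bounded away from zero.  The parities match,
so the total variation distance between \(\mathbf i^\pm+\mathbf S_{T-j}\) and
\(\mathbf S_T\) is \(O(n^{0.01}/\sqrt T)=O(n^{-0.04})\).  Hence
\[
 u_{n_0+j}(x+i,z')=(\e^{-V_0}+o(1))\,\widehat\EE\,\mathsf b(\mathbf S_T)+O(\Psi).
\]
Comparison with the case \(i=j=s=0\) completes the proof.
\end{proof}

Let \(\mathcal V\) be the set of particles in generation \(n_0\) whose ancestral
lines lie in \(\cT(1/2)\), and put
\(\mathcal Y_n:=\sum_{v\in\mathcal V}u_{n_0}(X_v,Z_v)\).

\begin{proposition}[Laplace representation]\label{prop:laplace}
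For fixed \(|i|\le j\) and \(s\in\RR\),
\[
 u_j(i,-ns)=1-\EE\exp\{-\e^{-V_0}\mathcal Y_n\}+o(1).
\]
\end{proposition}

\begin{proof}
We first show that \(\sum_{v\in\mathcal V}\Psi(X_v,Z_v)\to0\) in probability.
Let \(w\) solve \eqref{eq:kpp} with \(w_{n_0}=\Psi\).  For small \(c>0\), the
translate \(w_k(x,z+cn\log n)\) satisfies the hypotheses of
Proposition~\ref{prop:upper} with \(n'=n_0\).  Evaluating it at
\((0,0,-cn\log n)\) gives \(w_0(0,0)\to0\).  The assertion follows because
\[
 w_0(0,0)\ge1-\EE\exp\Bigl\{-\sum_{v\in\mathcal V}\Psi(X_v,Z_v)\Bigr\}.
\]

By the group law, the process started from \((i,-ns)\) in generation \(j\) can
be realized by placing \(v\) at \((i+X_v,\,-ns+Z_v+iY_v)\) in generation
\(j+|v|\).  This changes \(d\) by \(O(1/n)\) and \(U\) by \(O(1)\).  Thus the
translated line of each \(v\in\mathcal V\) lies in \(\cT(1)\).  Conversely, a
translated line of length \(n_0\) in \(\cT(1/3)\) comes from a member of
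\(\mathcal V\).  By \eqref{eq:loc2},
\[
 1-u_j(i,-ns)=\EE\prod_{v\in\mathcal V}
 \bigl\{1-u_{n_0+j}(i+X_v,-ns+Z_v+iY_v)\bigr\}+o(1).
\]
By Lemma~\ref{lem:flat}, the largest value of \(u\) in this product tends to zero
in probability.  The sum of these values is
\((\e^{-V_0}+o(1))\mathcal Y_n+o_\PP(1)\).  This proves the proposition.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The traveling wave.}
Consider a subsequence along which \(\mathcal Y_n\) converges in law to
\(\mathcal Y\in[0,\infty]\), and put
\(\mathsf u(V):=1-\EE\exp\{-\e^{-V}\mathcal Y\}\).  By
Proposition~\ref{prop:laplace},
\begin{equation}\label{eq:ulim}
 u_j(i,-ns)\longrightarrow\mathsf u(j\lambda_*-\theta_*i+s/\vt_0).
\end{equation}
Proposition~\ref{prop:u-upper} gives \(\mathsf u(V)\le C(1+V)\e^{-V}\) for
\(V\ge0\).  The recursion \eqref{eq:kpp} at \(k=0\) gives
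\[
 \mathsf u(V)=F(\EE\mathsf u(V+\zeta)),\qquad
 \zeta=\lambda_*-\theta_*\xi^{(1)}.
\]

The function \(\mathsf h(V):=\e^V\mathsf u(V)\) is smooth.  It is nondecreasing
because \((1-\e^{-r\mathcal Y})/r\) is nonincreasing in \(r\).  Let
\(\widehat\EE\) refer to the tilt \((\theta_*,0)\), and define
\[
 \mathsf H(V):=\widehat\EE\int_0^\zeta(\zeta-r)\mathsf h(V+r)\dd r.
\]
Since \(\widehat\EE\zeta=0\), Taylor's formula and the equation for \(\mathsf u\)
give
\[
 \mathsf H''(V)=\widehat\EE\mathsf h(V+\zeta)-\mathsf h(V)=O(V^2\e^{-V})
 \qquad(V\to\infty).
\]
Thus \(\mathsf H(V)/V\) converges.  The kernel defining \(\mathsf H\) is
nonnegative and compactly supported, with positive mass.  By monotonicity,
\(\mathsf h(V)/V\) converges as well.  Hence
\begin{equation}\label{eq:tail}
 \mathsf u(V)=(C_\infty+o(1))V\e^{-V}\qquad(V\to\infty),
\end{equation}
where \(0\le C_\infty\le C\), and \(C\) does not depend on the subsequence.

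\emph{Conditioning on the first generations.}
Condition on the process up to generation \(j\), and let \(|v|=j\).  Use
\eqref{eq:loc2}, \eqref{eq:ulim}, monotonicity in \(z\), and the symmetry
\((x,y,z)\mapsto(-x,-y,z)\).  They show that the probability that \(v\) has a
descendant in generation \(n\) with \(\pm X\ge0\) and \(Z>m_n+ns_\pm\) tends to
\[
 \pi_v^\pm:=\mathsf u(W_v^\pm+s_\pm/\vt_0).
\]
The probability of the union of these two events is therefore asymptotically
between \(\max\{\pi_v^+,\pi_v^-\}\) and \(\pi_v^++\pi_v^-\).

Now let \(j\to\infty\).  By (F2) and \eqref{eq:tail}, almost surely,
\[
 \sum_{|v|=j}(\pi_v^\pm)^2\to0,\qquad
 \sum_{|v|=j}\pi_v^\pm\to C_\infty\e^{-s_\pm/\vt_0}D^\pm.
\]
Since \(\max\{W_v^+,W_v^-\}\ge j\lambda_*\) and \(\lambda_*>B\),
\[
 \EE\sum_{|v|=j}\min\{\pi_v^+,\pi_v^-\}\le Cj\rho^j\e^{-j\lambda_*}\to0.
\]
The descendant trees are independent.  Along the subsequence, we thus obtain
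\eqref{eq:main} with \(c_n\) replaced by zero and \(D^\pm\) replaced by
\(C_\infty D^\pm\).  This holds first for events \(\mathcal B\) determined by
finitely many generations, and then for all events by approximation.

\emph{The bounded shift.}
The same argument with one sign gives
\[
 \PP(M_n^+\le m_n+ns)\longrightarrow
 \EE\exp\{-C_\infty\e^{-s/\vt_0}D^+\}.
\]
Proposition~\ref{prop:lower} now shows that \(C_\infty\ge c\), with \(c\)
independent of the subsequence.  The last limit is then continuous and strictly
increasing in \(s\).  Define
\[
 c_n:=\inf\bigl\{s:\PP(M_n^+\le m_n+ns)\ge\EE\e^{-D^+}\bigr\}.
\]
Along the subsequence, \(c_n\to\vt_0\log C_\infty\), and \eqref{eq:main} follows
by monotonicity in \(s_\pm\).  Every subsequence has a further subsequence of the
kind considered.  Hence \((c_n)\) is bounded, after changing finitely many terms
if necessary, and \eqref{eq:main} holds along the full sequence.  The last
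assertion of the theorem is the case in which \(s_+=s_-\) and \(\mathcal B\) is
the survival event.
\end{proof}

\begin{remark}[The constant term]
We expect \(c_n\) to converge.  A proof would require the limits of the bounded
contributions that the barriers absorb, including the nonlinear contribution
from the whole contact interval.  The corresponding question is also left open
in \cite{MZ}.
\end{remark}

\end{document}
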